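\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sym}{{\rm Sym}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[One-sided bounds for Hecke eigenvalues]{On one-sided bounds for Hecke eigenvalues for {\rm GL}(2) and the symmetric ninth power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a self-dual cuspidal automorphic representation for GL(2) over any number field, we show that a set of Hecke eigenvalues of positive lower density exceeds $1.618\ldots-\epsilon$ and, in the non-monomial case, that infinitely many are less than $-\sqrt3+\epsilon$. Infinitely many also exceed $\sqrt3-\epsilon$, with at most one exception in each family of quadratic twists. The Ramanujan conjecture is not assumed. For non-monomial representations that are not self-dual, we find the optimal constant in the corresponding problem for half-planes.
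\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$ and a unitary cuspidal automorphic representation $\pi$ for $\GL(2)/F$. At each finite place $v$ where $\pi$ is unramified, the Hecke eigenvalue $a_v(\pi)$ is the sum of the two Satake parameters. It is real when $\pi$ is self-dual, and in the appendix to \cite{Sh94} Serre raised the following problem, with Maass forms in mind.

\begin{question}[Serre]
Suppose that $\pi$ is self-dual. Without knowing that its Hecke eigenvalues are bounded, can one prove that $\limsup_v a_v(\pi)\ge c$ and $\liminf_v a_v(\pi)\le -c'$ for explicit positive constants $c,c'$?
\end{question}

For non-monomial $\pi$ one expects $c=c'=2$. This holds whenever the Sato--Tate conjecture does, for instance for non-CM Hilbert modular forms of regular weight \cite{BLGG11}. For representations satisfying the Ramanujan conjecture, Serre obtained $c=c'=2\cos(2\pi/7)$, and Kim and Shahidi \cite{KS02b} raised this to $2\cos(2\pi/11)=1.682\ldots$.

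An unconditional answer was given by Walji \cite{Wa15}, with $c=0.904\ldots$ (recorded as $0.905$ in \cite{Wa20}) and, for non-monomial $\pi$, with $c'=1.164\ldots$. These appear to be the best general constants in the literature. Over $\mathbb Q$, Walji \cite{Wa19} later showed that $a_p(\pi)>0.778$ on a set of positive upper Dirichlet density. Chiriac and Jorza \cite{CJ19} proved that $|a_v(\pi)|>1$ on such a set. For Maass forms of level one, Kumari and Sengupta \cite{KuS22} proved that $|a_p(\pi)|>\sqrt2$ infinitely often, and further density estimates for $|a_p(\pi)|$ are given in \cite{KSW26}. Our main result is the following, in which $q_v$ is the norm of $v$.

\begin{theorem}\label{t1}
Suppose that $\pi$ is self-dual, and let $\epsilon>0$.

\noindent{\rm (i)} The places $v$ with
\[
a_v(\pi)>\frac{1+\sqrt5}{2}-\epsilon=1.618\ldots-\epsilon
\]
form a set of positive lower Dirichlet density.

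\noindent{\rm (ii)} If $\pi$ is not monomial, then infinitely many places $v$ satisfy
\[
a_v(\pi)<-\sqrt3+\epsilon=-1.732\ldots+\epsilon .
\]
In fact, the sum of $q_v^{-1/64}$ over these places diverges.
\end{theorem}

Part (ii) is stronger than the bound that Kim and Shahidi obtained under the Ramanujan conjecture. The constant $\sqrt3$ is also reached on the positive side, unless the partial $L$-function $L^T(s,\pi,\Sym^9)$ has a real zero at or to the right of $1$.

\begin{theorem}\label{t2}
Suppose that $\pi$ is self-dual. Then either
\begin{equation}\label{root3}
\limsup_v a_v(\pi)\ge\sqrt3,
\end{equation}
or one of the following holds:
\begin{enumerate}
\item[(a)] $L^T(s,\pi,\Sym^9)$ vanishes at $s=1$, and
\[
\limsup_v a_v(\pi)\ge 2\cos\frac{2\pi}{11},\qquad \liminf_v a_v(\pi)\le-2\cos\frac{\pi}{11}=-1.918\ldots;
\]
\item[(b)] $L^T(s,\pi,\Sym^9)$ has a zero in $(1,71/64]$, and $\liminf_v a_v(\pi)=-\infty$.
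\end{enumerate}
Moreover, \eqref{root3} fails for at most one of the twists $\pi\otimes\eta$ with $\eta^2=1$.
\end{theorem}

\begin{remark}
(a) Alternatives (a) and (b) should never occur, but we have not been able to exclude them.

(b) We do not reach the conjectured constant $2$. The value $\sqrt3$ is the best that can be deduced from the first nine moments of the $a_v(\pi)$. Indeed, the measure with masses $\frac1{12},\frac14,\frac13,\frac14,\frac1{12}$ at $-\sqrt3,-1,0,1,\sqrt3$ has the same moments of order at most nine as the Sato--Tate measure.
\end{remark}

Like Serre, we test the eigenvalues against polynomials that arise from quadrature formulas. Degree seven suffices for Theorem \ref{t1}(i). The other bounds need degree nine, where there are two difficulties.

The first, pointed out in \cite{Wa15}, is that the Euler product for $\Sym^9$ is not known to converge absolutely for $\Re(s)>1$. We use Landau's theorem to derive this convergence from the lower bound on $a_v(\pi)$ that we wish to contradict.

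The second is a possible pole at $s=1$. We show that such a pole would confine the tempered Hecke eigenvalues to an explicit finite set, and a gap in this set then gives the required bound. Here we use Kim's idea \cite{Ki99} of restricting poles of Eisenstein series by means of local unitarity. Kim and Shahidi \cite{KS06} had already excluded real poles of this $L$-function to the right of $1$.

When $\pi$ is not self-dual, it is natural to look for eigenvalues in a half-plane. Walji \cite{Wa15} showed, for non-monomial $\pi$ and every $\phi$, that $\Re(a_v(\pi)e^{i\phi})>1/2-\epsilon$ infinitely often, and he refined this in \cite{Wa20}. We determine the best constant.

\begin{theorem}\label{t3}
Suppose that $\pi$ is neither self-dual nor monomial. For every $\phi\in\R$ and $\epsilon>0$, the places $v$ with
\[
\Re(a_v(\pi)e^{i\phi})>\frac{\sqrt3}{2}-\epsilon
\]
form a set of positive lower Dirichlet density. No larger constant is valid for all such $\pi$ and $\phi$, even if one asks only for infinitely many places.

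If $\pi$ is not of solvable polyhedral type and its central character has order $r\le\infty$, then $\sqrt3/2$ can be replaced by $\frac{1+\sqrt5}{2}\cos\frac{\pi}{2r}\ge1.144\ldots$.
\end{theorem}

Section \ref{spre} contains the estimates for Dirichlet series and the analysis of the symmetric ninth power. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{ssd}, and Theorem \ref{t3} in Section \ref{snsd}.

\section{Preliminaries}\label{spre}

\subsection{Notation and background}\label{back}

Let $\omega$ be the central character of $\pi$. Let $T$ be a finite set of places containing the archimedean places and those where $\pi$ is ramified. Sums over $v$ run over $v\notin T$, and asymptotic formulas refer to $s\to1^+$. Put $\ell(s)=\log(1/(s-1))$. The lower Dirichlet density of a set $S$ of places is $\liminf_{s\to1^+}\ell(s)^{-1}\sum_{v\in S}q_v^{-s}$.

Write $\alpha_v,\beta_v$ for the Satake parameters, $a_v=\alpha_v+\beta_v$, and $R_v=\max(|\alpha_v|,|\beta_v|)$. Choose a square root $u_v$ of $\omega(v)=\alpha_v\beta_v$ and put $x_v=a_v/u_v$. If $\omega=1$ we take $u_v=1$. Unitarity gives $\overline{a_v}=a_v/\omega(v)$, so $x_v$ is real. We have $R_v=1$ if $|x_v|\le2$, and $R_v\le|x_v|\le2R_v$ otherwise.

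Let $U_k$ be the monic polynomial with $U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$. The trace of $\Sym^k$ at $v$ is $u_v^kU_k(x_v)$, and
\[
U_iU_j=U_{i+j}+U_{i+j-2}+\dots+U_{|i-j|}.
\]
We write $\mu(P)$ for the integral of a polynomial $P$ against the Sato--Tate measure on $[-2,2]$. The $U_k$ are orthonormal for this measure.

We use the following known results.
\begin{enumerate}
\item[(A)] The lifts $\Sym^k\pi$ are automorphic for $k\le4$ \cite{GJ78,KS02a,Ki03}. They are all cuspidal unless $\pi$ is of \emph{solvable polyhedral type} \cite{KS02a,KS02b}. This means that $\pi$ is attached to an irreducible representation $\rho:W_F\to{\rm U}(2)$ of the Weil group that is monomial or has projective image $A_4$ or $S_4$.
\item[(B)] Let $\tau,\tau'$ be unitary cuspidal representations of general linear groups, unramified outside $T$. The Euler product $L^T(s,\tau\times\tau')$ converges absolutely for $\Re(s)>1$ and continues meromorphically. At $s=1$ it has a simple pole if $\tau'\simeq\widetilde\tau$, and is holomorphic and non-zero otherwise \cite{JS81,Sh81}.
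\item[(C)] We have $R_v\le q_v^{7/64}$, by Kim--Sarnak \cite[Appendix 2]{Ki03} and Blomer--Brumley \cite{BB11}.
\end{enumerate}

For the rest of this section, $\pi$ is not of solvable polyhedral type.

\subsection{Dirichlet series of degree at most eight}

The logarithm of $L^T(s,\Sym^4\pi\times\Sym^4\widetilde\pi)$ has non-negative coefficients and contains the terms $U_4(x_v)^2q_v^{-s}$. Since $R_v^8\ll1+U_4(x_v)^2$, it follows from (B) that
\begin{equation}\label{eighth}
\sum_v R_v^8q_v^{-s}\quad\text{converges for $s>1$ and is $O(\ell(s))$.}
\end{equation}

\begin{lemma}\label{moments}
Let $\chi$ be a unitary Hecke character that is unramified outside $T$. Suppose that $0\le k\le7$, or that $k=8$ and $\omega=\chi^2=1$. Then
\[
\sum_v\frac{\chi(v)u_v^kU_k(x_v)}{q_v^s}=
\begin{cases}\ell(s)+O(1)&\text{if $k=0$ and $\chi=1$,}\\ O(1)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
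For $0\le i,j\le4$ we have
\[
\log L^T(s,\Sym^i\pi\times\Sym^j\pi\otimes\chi)=\sum_v\frac{\chi(v)u_v^{i+j}U_i(x_v)U_j(x_v)}{q_v^s}+O(1).
\]
Indeed $R_v^8/q_v\le2^{-1/8}$ by (C), so the higher prime powers contribute
\[
\ll\sum_vR_v^{16}q_v^{-2}\le\sum_vR_v^8q_v^{-9/8}<\infty .
\]
By (B), the left-hand side is bounded when $i\ne j$.

Taking $j=0$ settles $k\le4$. For $5\le k\le7$, use $U_k=U_4U_{k-4}-U_3U_{k-5}$, with the character $\chi\omega$ in the second term. For $k=8$, use $U_8=U_4^2-U_4U_2-1$. An isomorphism $\Sym^4\pi\otimes\chi\simeq\Sym^4\pi$ forces $\chi^5=1$, and hence $\chi=1$. So the series for $U_4^2$ and for $1$ are both bounded if $\chi\neq1$, and both equal $\ell(s)+O(1)$ if $\chi=1$.
\end{proof}

In particular, if $\omega=1$ then
\begin{equation}\label{deg8}
\sum_vP(a_v)q_v^{-s}=\mu(P)\ell(s)+O(1)\qquad(\deg P\le8).
\end{equation}

\begin{lemma}\label{density}
Let $f_v$ be real numbers with $|f_v|\ll R_v^7$ and $\sum_vf_vq_v^{-s}\sim\lambda\,\ell(s)$, where $\lambda>0$. Then $S=\{v:f_v>0\}$ has positive lower Dirichlet density.
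\end{lemma}

\begin{proof}
By H\"older's inequality,
\[
(\lambda+o(1))\ell(s)\le\sum_{v\in S}f_vq_v^{-s}\ll\Big(\sum_{v\in S}q_v^{-s}\Big)^{1/8}\Big(\sum_vR_v^8q_v^{-s}\Big)^{7/8}.
\]
Now apply \eqref{eighth}.
\end{proof}

\subsection{Test polynomials}

For $m\in\R$ and $\deg P\le9$, define
\[
\mu_m(P)=\mu(P)+m\cdot(\text{coefficient of $x^9$ in $P$}).
\]
The next lemma is a form of the classical Gauss quadrature identity.

\begin{lemma}\label{poly}
Let $c\in\R$.

\noindent{\rm (a)} If $\xi$ is a root of $U_4$ and $Q=U_4/(x-\xi)$, then $\mu((x-c)Q^2)=(\xi-c)\mu(Q^2)$.

\noindent{\rm (b)} If $\xi$ is a real root of $U_5-mU_4$ and $Q=(U_5-mU_4)/(x-\xi)$, then $\mu_m((x-c)Q^2)=(\xi-c)\mu(Q^2)$.
\end{lemma}

\begin{proof}
Since $\deg Q^2\le 8$, it is enough to treat $c=\xi$. In (a), $\mu(U_4Q)=0$ because $\deg Q=3$. In (b), $Q$ is monic of degree four, so $\mu(U_5Q)=0$ and $\mu(U_4Q)=1$. Hence $\mu_m((U_5-mU_4)Q)=-m+m=0$.
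\end{proof}

The largest root of $U_4=x^4-3x^2+1$ is $(1+\sqrt5)/2$. We also have $U_5=x(x^2-1)(x^2-3)$. The identity $\sin6\theta+\sin5\theta=2\sin(11\theta/2)\cos(\theta/2)$ shows that the roots of $U_5+U_4$ are $2\cos(2\pi j/11)$ for $1\le j\le5$. The roots of $U_5-U_4$ are their negatives. The extreme roots of $U_5-mU_4$ are therefore as follows.
\begin{equation}\label{table}
\begin{array}{c|c|c}
m&\text{smallest root}&\text{largest root}\\ \hline
-1&-2\cos(\pi/11)=-1.918\ldots&2\cos(2\pi/11)=1.682\ldots\\
0&-\sqrt3&\sqrt3\\
1&-2\cos(2\pi/11)=-1.682\ldots&2\cos(\pi/11)=1.918\ldots
\end{array}
\end{equation}

\subsection{Poles of the symmetric ninth power $L$-function}\label{ninth}

In this subsection and the next we also assume that $\omega=1$. Put $L_9(s)=L^T(s,\pi,\Sym^9)$. By (C) and \eqref{eighth}, this Euler product converges absolutely for $\Re(s)>71/64$.

Kim and Shahidi \cite{KS02b} proved that $L_9$ is meromorphic on $\C$ and has at worst a simple pole or a simple zero at $s=1$. Thus
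\[
m:=-{\rm ord}_{s=1}L_9(s)\in\{-1,0,1\}.
\]
Part (a) below is also due to them \cite{KS06}. We include it because one argument gives both parts.

\begin{proposition}\label{poles}
{\rm (a)} The function $L_9$ has no pole in $(1,\infty)$.

\noindent{\rm (b)} If $m=1$, then at every $v\notin T$ with $|a_v|\le2$, one of $\alpha_v^5,\alpha_v^7,\alpha_v^9$ equals $1$. In particular, no $a_v$ lies in the interval $(-1.8,-1.65)$.
\end{proposition}

\begin{proof}
\emph{Step 1: an Eisenstein series on $E_8$.} We recall the setting of \cite{KS02b}. Let $G$ be the split group of type $E_8$, with simple roots $\gamma_1,\dots,\gamma_8$ in Bourbaki's numbering. Let $MN$ be the maximal parabolic subgroup obtained by omitting $\gamma_5$. Then $M=(\SL_4\times\SL_5)\rtimes\gamma_5^\vee(\mathbb G_m)$, where the two factors have simple roots $\gamma_8,\gamma_7,\gamma_6$ and $\gamma_1,\gamma_3,\gamma_4,\gamma_2$. Sending $\gamma_5^\vee(t)$ to $({\rm diag}(1,1,1,t),{\rm diag}(1,1,1,t,t))$ gives an isomorphism
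\[
M\simeq\{(g,h)\in\GL_4\times\GL_5:\det h=(\det g)^2\}.
\]
This group is a direct factor of $\GL_4\times\GL_5$, with central complement $\{(t^2,t^3)\}$. Hence $\Sym^3\pi\otimes\Sym^4\pi$ restricts to a cuspidal representation $\sigma$ of $M(\A_F)$ with trivial central character. Let
\[
I(s)={\rm Ind}_{MN}^G(\sigma\otimes|\det g|^s)=\otimes_v I_v(s)
\]
be the normalised induced representation.

The dual group of $M$ acts on the dual nilradical as $r_1\oplus\dots\oplus r_5$, where the weights of $r_j$ are the coroots whose coefficient at $\gamma_5^\vee$ is $j$. Write $V_4,V_5$ for the standard representations. Up to determinants, $r_1,\dots,r_5$ are
\[
V_4\otimes\wedge^2V_5,\quad \wedge^2V_4\otimes V_5^*,\quad V_4^*\otimes V_5,\quad\wedge^2V_5^*,\quad V_4
\]
(the case $E_8$--2 in \cite{Sh10}). At $v\notin T$, every eigenvalue of the Satake parameter of $\sigma_v$ in these representations is $\alpha_v^n$ with $|n|\le9$, and in $r_1$ the exponent $n$ is odd. Each $L^T(s,\sigma,r_j)$ is therefore holomorphic and non-zero for $\Re(s)>71/64$.

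From $\wedge^2\Sym^4=\Sym^6\oplus\Sym^2$ we obtain
\[
L^T(s,\sigma,r_1)=L_9(s)\,L^T(s,\Sym^4\pi\times\Sym^3\pi)\,L^T(s,\Sym^4\pi\times\pi).
\]
Together with (B), this shows that
\[
C(s)=\prod_{j=1}^5\frac{L^T(js,\sigma,r_j)}{L^T(1+js,\sigma,r_j)}
\]
has the same order as $L_9(s)$ at every real point $s\ge1$.

\emph{Step 2: a pole gives a unitary representation.} Suppose that $L_9$ has a pole at a real point $s_0\ge1$. Let $f=\otimes f_v$ be a flat section of $I(s)$ whose component at each $v\notin T$ is the normalised spherical vector. By Langlands' formula \cite{Sh10}, the standard intertwining operator satisfies
\[
A(s)f=C(s)\bigotimes_{v\in T}A_v(s)f_v\otimes\bigotimes_{v\notin T}\widetilde f_v,
\]
where the $\widetilde f_v$ are again normalised spherical vectors. A standard local intertwining operator is not the zero operator at any value of $s$. So we may choose the $f_v$ for $v\in T$ such that no $A_v(s)f_v$ has a zero at $s_0$. Then $A(s)f$ has a pole at $s_0$, and so does the Eisenstein series attached to $f$.

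For cuspidal data on a maximal parabolic subgroup, the poles of Eisenstein series at positive $s$ are simple, and their residues are square-integrable \cite[I.4.11 and IV.3.11]{MW95}. Taking residues thus gives a non-zero equivariant map
\[
I(s_0)\longrightarrow L^2(G(F)\backslash G(\A_F)).
\]
Consequently, if $v\notin T$ and $I_v(s_0)$ is irreducible, then $I_v(s_0)$ is unitarisable.

\emph{Step 3: irreducibility.} Let $v\notin T$ satisfy $|a_v|\le2$, so that $|\alpha_v|=1$. Such places exist, by \eqref{deg8} with $P=4-x^2$. Assume that
\begin{equation}\label{generic}
s_0>1,\qquad\text{or none of $\alpha_v^5,\alpha_v^7,\alpha_v^9$ equals $1$.}
\end{equation}
We will reach a contradiction.

By induction in stages, $I_v(s)$ is a full unramified principal series representation. Let $t_s$ be its Satake parameter. Kato's criterion \cite{Ka82} says that $I_v(s)$ is irreducible if the following two conditions hold:
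\begin{itemize}
\item no coroot takes the value $q_v^{\pm1}$ at $t_s$;
\item the stabiliser of $t_s$ in the Weyl group is generated by the reflections in those coroots that take the value $1$ at $t_s$.
\end{itemize}
The second condition always holds, by Steinberg's connectedness theorem, because $E_8(\C)$ is simply connected.

A coroot with coefficient $j$ at $\gamma_5^\vee$ takes a value $\alpha_v^nq_v^{-js}$ at $t_s$. For real $s\ge1$, this can equal $q_v^{\pm1}$ only if $s=1$, $j=\pm1$ and $\alpha_v^n=1$. In that case $n$ is odd and $|n|\le9$. So \eqref{generic} implies that $I_v(s)$ is irreducible for all real $s\ge s_0$.

\emph{Step 4: non-unitarity.} Let $\varphi_s$ be the zonal spherical function of $I_v(s)$ on $G_v=G(F_v)$, with respect to the standard maximal compact subgroup $K$. The Satake parameter of $\sigma_v$ is unitary and conjugate to its inverse, and $-1$ lies in the Weyl group of $G$. Hence $\overline{t_s}^{\,-1}$ is conjugate to $t_s$ for real $s$, and so $\varphi_s(y^{-1})=\overline{\varphi_s(y)}$.

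For an open subgroup $K'\subset K$, consider the Hermitian form
\[
B_s(h,h')=\int_{G_v}\int_{G_v}h(y)\overline{h'(z)}\,\varphi_s(z^{-1}y)\,dy\,dz
\]
on compactly supported functions on $K'\backslash G_v/K$. For $s\ge s_0$, both $I_v(s)$ and its contragredient are generated by their spherical vectors. So $B_s$ has rank $\dim I_v(s)^{K'}$, which is finite and independent of $s$. The positive and negative indices of $B_s$ are lower semicontinuous in $s$ and have constant sum. They are therefore constant on $[s_0,\infty)$.

By Step 2, $B_{s_0}$ is positive semidefinite. The same then holds for every $s\ge s_0$ and every $K'$. Thus $\varphi_s$ is a positive definite function, and $|\varphi_s|\le1$. It follows that the eigenvalue of any fixed spherical Hecke operator on $I_v(s)^K$ stays bounded as $s\to\infty$.

By the Satake isomorphism, the coefficients of the characteristic polynomial of ${\rm Ad}(t_s)$ are eigenvalues of this kind. But ${\rm Ad}(t_s)$ has an eigenvalue of absolute value $q_v^{5s}$, which is a contradiction.

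This proves (a) and the first assertion of (b). The last assertion follows because the negative numbers of the form $2\cos(2\pi j/n)$ with $n\in\{5,7,9\}$ are
\[
-0.445\ldots,\quad-1,\quad-1.618\ldots,\quad-1.801\ldots,\quad-1.879\ldots.\qedhere
\]
\end{proof}

\subsection{Positivity and the Dirichlet series of degree nine}

Let $\kappa$ be the abscissa of convergence of $\sum_vR_v^9q_v^{-s}$. By (C) and \eqref{eighth}, we have $1\le\kappa\le71/64$.

\begin{lemma}\label{landau}
{\rm (a)} If $\kappa=1$, then
\[
\sum_vP(a_v)q_v^{-s}=\mu_m(P)\ell(s)+O(1)\qquad(\deg P\le9).
\]
{\rm (b)} Let $e\in\{1,-1\}$. Suppose that $\kappa>1$ and that $\sum_{ea_v<-2}|a_v|^9q_v^{-1}<\infty$. Then $L_9(s)^e$ has a pole at $s=\kappa$.
\end{lemma}

\begin{proof}
For $\Re(s)>\kappa$ we have $L_9(s)=\exp(D(s)+H(s))$, where
\[
D(s)=\sum_v\frac{U_9(a_v)}{q_v^s},\qquad H(s)=\sum_v\sum_{n\ge2}\frac{U_9(\alpha_v^n+\alpha_v^{-n})}{nq_v^{ns}} .
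\]
The numerators in $H$ are at most $10R_v^{9n}$ in absolute value, and $R_v^9\le q_v^{63/64}$. For real $s>\kappa-1/128$, the series $H$ is therefore majorised by a multiple of
\[
\sum_vR_v^{18}q_v^{-2s}\le\sum_vR_v^9q_v^{-(2s-63/64)}.
\]
This converges, since $2s-63/64>2\kappa-1\ge\kappa$. So $H$ is holomorphic for $\Re(s)>\kappa-1/128$.

If $\kappa=1$, it follows that $D(s)=m\ell(s)+O(1)$. Together with \eqref{deg8}, this proves (a).

For (b), write $eD=D^+-D^-$, where the coefficients of $D^+$ and $D^-$ are the positive and negative parts of $eU_9(a_v)=U_9(ea_v)$. The negative part is bounded when $ea_v\ge-2$, and is $O(|a_v|^9)$ otherwise. By hypothesis, then, $D^-$ converges for $\Re(s)>1$. Since $1+|U_9(a_v)|\asymp R_v^9$ and $\kappa>1$, the abscissa of convergence of $D^+$ is exactly $\kappa$. Now
\[
\exp(D^+(s))=L_9(s)^e\exp(D^-(s)-eH(s)),
\]
and the last factor is holomorphic and non-zero near $\kappa$.

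The left-hand side is at least $1$ for real $s>\kappa$, so $L_9^e$ does not vanish at $\kappa$. If it had no pole there, the right-hand side would have a holomorphic logarithm near $\kappa$. Then $D^+$ would continue holomorphically to a neighbourhood of $\kappa$. This contradicts Landau's theorem that a Dirichlet series with non-negative coefficients is singular at its abscissa of convergence.
\end{proof}

\section{Large eigenvalues of each sign in the self-dual case}\label{ssd}

\subsection{Solvable polyhedral type}\label{solv}

Suppose that $\pi$, not necessarily self-dual for the moment, is attached to $\rho:W_F\to{\rm U}(2)$ as in (A). Let $\Gamma$ be the closure of the image of $\rho$.

By Brauer induction and the theory of Hecke $L$-functions, the $L$-function of each non-trivial irreducible representation of $\Gamma$ is holomorphic and non-zero at $s=1$. The Frobenius classes are therefore equidistributed in $\Gamma$ in the sense of Dirichlet density. In particular, for every $g\in\Gamma$ and $\epsilon>0$,
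\begin{equation}\label{cheb}
\{v:|a_v-{\rm tr}\,g|<\epsilon\}\quad\text{has positive lower Dirichlet density.}
\end{equation}
If the projective image is $A_4$ or $S_4$, then $-1\in\Gamma$, because lifts of two distinct commuting involutions in ${\rm PGL}_2(\C)$ anticommute.

Taking $g=1$ and $g=-1$ proves Theorem \ref{t1} for these representations, with the constants $\pm2$. It also gives \eqref{root3} for all their quadratic twists.

For the rest of this section, $\pi$ is self-dual and not of solvable polyhedral type. Since $\pi\simeq\widetilde\pi\simeq\pi\otimes\omega^{-1}$ and $\pi$ is not monomial, we have $\omega=1$.

\subsection{Positive side}\label{pos}

\begin{proof}[Proof of Theorem \ref{t1}{\rm (i)}]
Let $\xi=(1+\sqrt5)/2$ and $c<\xi$, and put
\begin{equation}\label{P7}
P(x)=(x-c)\Big(\frac{U_4(x)}{x-\xi}\Big)^2 .
\end{equation}
This polynomial has degree seven, and $\mu(P)>0$ by Lemma \ref{poly}(a). By \eqref{deg8} and Lemma \ref{density}, we have $P(a_v)>0$ on a set of positive lower Dirichlet density. On this set $a_v>c$.
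\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Assume that $\limsup_va_v<\sqrt3$.

Suppose first that $\kappa>1$. Only finitely many $a_v$ exceed $2$, so Lemma \ref{landau}(b) applies with $e=-1$ and gives $L_9(\kappa)=0$. Since $\kappa>1$, the $R_v$ are unbounded, and hence $\liminf_va_v=-\infty$. This is alternative (b).

Now suppose that $\kappa=1$. Let $\xi$ be a root of $U_5-mU_4$, and let $Q$ be as in Lemma \ref{poly}(b). By Lemma \ref{landau}(a), for every real $c$,
\begin{equation}\label{key}
\sum_v\frac{(a_v-c)Q(a_v)^2}{q_v^s}=(\xi-c)\mu(Q^2)\ell(s)+O(1).
\end{equation}
Since $\mu(Q^2)>0$, infinitely many terms are positive if $c<\xi$, and infinitely many are negative if $c>\xi$. Thus
\[
\liminf_va_v\le\xi\le\limsup_va_v .
\]
By \eqref{table}, our assumption forces $m=-1$, and the first row of the table gives alternative (a).

Finally, suppose that \eqref{root3} fails for two of the twists. After renaming, these are $\pi$ and $\pi\otimes\eta$ for a non-trivial quadratic character $\eta$. Enlarge $T$ so that $\eta$ is unramified outside it. There is then a positive $c<\sqrt3$ such that $|a_v|\le c$ for all but finitely many $v$ with $\eta(v)=-1$. Put
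\[
P=(x^2-c^2)(x^3-x)^2=U_5\cdot(x^3-x)+(3-c^2)(x^3-x)^2 .
\]
Then $\mu(P)>0$, and Lemma \ref{moments} gives
\[
\sum_v(1-\eta(v))P(a_v)q_v^{-s}=\mu(P)\ell(s)+O(1)\longrightarrow+\infty .
\]
This is impossible, because only finitely many terms are positive.
\end{proof}

\subsection{Negative side}

\begin{proof}[Proof of Theorem \ref{t1}{\rm (ii)}]
Let $0<b<\sqrt3$. By (C) we have $|a_v|^9q_v^{-1}\le2^9q_v^{-1/64}$, so it is enough to derive a contradiction from the assumption
\begin{equation}\label{hyp}
\sum_{a_v<-b}|a_v|^9q_v^{-1}<\infty .
\end{equation}

If $\kappa>1$, then Lemma \ref{landau}(b) with $e=1$ gives a pole of $L_9$ at $\kappa$, contrary to Proposition \ref{poles}(a). Hence $\kappa=1$. Formula \eqref{key}, which used only this fact, is therefore available. We take $\xi$ to be the smallest root of $U_5-mU_4$, and choose $c$ as follows.

If $m\in\{-1,0\}$, put $c=-b$. By \eqref{table}, we have $\xi\le-\sqrt3<c$.

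If $m=1$, put $c=-1.65$. Then $\xi=-1.682\ldots<c$. By Proposition \ref{poles}(b), every $v\notin T$ with $a_v<c$ satisfies $a_v\le-1.8<-b$.

In both cases $\xi<c$, so the right-hand side of \eqref{key} tends to $-\infty$. In both cases, too, a term on the left-hand side can be negative only if $a_v<-b$, and it is then $O(|a_v|^9q_v^{-1})$ uniformly for $s>1$. By \eqref{hyp}, the left-hand side is bounded below. This is the required contradiction.
\end{proof}

\section{Large eigenvalues in the non-self-dual case}\label{snsd}

We now prove Theorem \ref{t3}. Since $\pi$ is not self-dual, the order $r$ of $\omega$ is at least $2$.

\subsection{Representations not of solvable polyhedral type}

Let $Z$ be the group of $2r$-th roots of unity if $r<\infty$, and the unit circle if $r=\infty$. Give $Z$ its Haar probability measure. Note that $u_v\in Z$ for all $v\notin T$.

Fix $0<c<(1+\sqrt5)/2$, and let $P=\sum_{k\le7}p_kU_k$ be the polynomial \eqref{P7}, so that $p_0=\mu(P)>0$. For a continuous function $g$ on $Z$, put
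\[
f_v=g(u_v)P(x_v)+g(-u_v)P(-x_v).
\]
We claim that
\begin{equation}\label{joint}
\lim_{s\to1^+}\frac1{\ell(s)}\sum_vf_vq_v^{-s}=2p_0\int_Zg .
\end{equation}

For $g(u)=u^n$ we have
\[
f_v=2\sum_{k\equiv n\ ({\rm mod}\ 2)}p_k\,\omega(v)^{(n-k)/2}\,u_v^kU_k(x_v).
\]
By Lemma \ref{moments}, the limit is $2p_0$ if $n$ is even and $\omega^{n/2}=1$, and is zero otherwise. The first case occurs exactly when $u^n$ is trivial on $Z$, so \eqref{joint} holds for characters. It extends to continuous $g$ by uniform approximation, because $\sum_v|P(\pm x_v)|q_v^{-s}=O(\ell(s))$ by \eqref{eighth}.

Choose $u_0\in Z$ whose argument is within $\pi/(2r)$ of $-\phi$. Let $g\ge0$ be non-zero and supported in a small neighbourhood of $u_0$. By \eqref{joint} and Lemma \ref{density}, we have $f_v>0$ on a set of positive lower Dirichlet density. At each such place, $a_v=ux$ with $u$ in the support of $g$ and $x>c$. If $c$ is close enough to $(1+\sqrt5)/2$ and the neighbourhood is small enough, then
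\[
\Re(a_ve^{i\phi})>\frac{1+\sqrt5}2\cos\frac\pi{2r}-\epsilon
\]
at these places. This proves Theorem \ref{t3} for such $\pi$.

\begin{remark}
The same argument shows that every open sector of angle greater than $\pi/r$ contains eigenvalues with $|a_v|>1.618\ldots-\epsilon$ for a set of $v$ of positive lower Dirichlet density. The angle is optimal, because $a_v\in Z\cdot\R$. In particular any angle greater than $\pi/2$ suffices for all $r$. The corresponding statement in \cite{Wa20} has angle $2.63$, size $0.595$, and upper density.
\end{remark}

\subsection{Tetrahedral and octahedral representations}

Let $\Gamma$ be as in Subsection \ref{solv}, and recall that $-1\in\Gamma$. By \eqref{cheb}, it is enough to find $g\in\Gamma$ with $\Re(e^{i\phi}{\rm tr}\,g)\ge\sqrt3/2$.

If $\Gamma$ contains a scalar other than $\pm1$, then its scalars form a closed subgroup of the circle of order at least four. One of them satisfies $\Re(e^{i\phi}{\rm tr}\,g)\ge\sqrt2$.

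Otherwise $\Gamma/\{\pm1\}$ is $A_4$ or $S_4$, and the determinant is a non-trivial character of this group.

For $S_4$, it is the sign character. A lift $g$ of a $4$-cycle has $({\rm tr}\,g)^2=2\det g=-2$. Hence $\pm2$ and $\pm i\sqrt2$ all occur as traces, and one of these gives $\Re(e^{i\phi}{\rm tr}\,g)\ge1$.

For $A_4$, the determinant has order three. An element $g$ with $\det g\ne1$ has projective order three, so $({\rm tr}\,g)^2=\det g$. With $\zeta=e^{2\pi i/3}$, it follows that $\pm2,\pm\zeta,\pm\zeta^2$ all occur as traces. One of these has argument within $\pi/6$ of $-\phi$, which gives the required inequality.

\subsection{Optimality of the constant}

Take a Galois extension of $F$ with group $\SL_2(\mathbb F_3)$. One exists by Shafarevich's theorem, as this group is solvable. The faithful representation of $\SL_2(\mathbb F_3)$ in ${\rm SU}(2)$ has traces $0,\pm2$ on the quaternion subgroup and $\pm1$ elsewhere.

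Twist this representation by a character of $\SL_2(\mathbb F_3)$ of order three. The result is a tetrahedral representation whose traces are $0,\pm2,\pm\zeta,\pm\zeta^2$. By Langlands \cite{La80}, it corresponds to a unitary cuspidal representation $\pi$, which is neither monomial nor self-dual. For $\phi=\pi/2$ we have $\Re(a_v(\pi)e^{i\phi})\le\sqrt3/2$ at all but finitely many places. This completes the proof of Theorem \ref{t3}. \qed

\end{document}
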